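\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\dot{\mathcal N}}
\newcommand{\hyp}{\mathscr H}
\newcommand{\gl}{\mathscr G}
\newcommand{\bP}{\mathbf P}
\newcommand{\WFb}{\mathrm{WF}_{\mathrm b}}
\newcommand{\Psib}{\Psi_{\mathrm b}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
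\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Diffraction on AdS spacetimes]{Diffraction of singularities on AdS spacetimes for general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that singularities of Klein--Gordon fields on asymptotically anti-de Sitter spacetimes propagate along the generalized bicharacteristics of Melrose and Sj\"ostrand. In particular, they do not stick to the conformal boundary at diffractive points. The theorem holds in every Sobolev order, for Dirichlet conditions down to and including the Breitenlohner--Freedman bound, and for Neumann and Robin conditions. The Robin coefficient may be any self-adjoint pseudodifferential operator of order at most $4\nu/3$, where $\nu$ is the mass parameter. We show that this order is optimal.
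\end{abstract}

\maketitle

\section{Introduction \& main results}

Waves on an asymptotically anti-de Sitter (aAdS) spacetime reach the conformal boundary in finite time, so their evolution depends on a boundary condition. Well-posedness for the Klein--Gordon equation is due to Vasy \cite{V12} and Holzegel \cite{Hol} for Dirichlet conditions, and to Warnick \cite{War} for Neumann and Robin conditions. Singularities are known to travel along \emph{generalized broken bicharacteristics} (GBBs). This was proved by Vasy \cite{V12} in the Dirichlet case and by Gannot and Wrochna \cite{GW} in the Neumann and Robin cases. Dappiaggi and Marta \cite{DM} allowed a pseudodifferential Robin coefficient; when its order is positive, their result leaves room for an extra contribution to the wavefront set.

A GBB that grazes the boundary may attach itself to it and creep into the shadow. For smooth boundary value problems, singularities never do this, by the work of Melrose \cite{Mel}, Taylor \cite{Tay}, and Melrose and Sj\"ostrand \cite{MS}. On aAdS spacetimes the only general-mass result of this kind that we know is due to Pham \cite{Pham}, who treated a Dirichlet fundamental solution for one translation-invariant metric. Pham lists variable coefficients as an open problem, and the introduction of \cite{GW} names this phenomenon as the reason why the theorem there is probably not optimal. Here we settle the question.

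Let $(X,g)$ be an aAdS spacetime of dimension $n\ge2$, and set
\[
P=\Box_g-\tfrac{(n-1)^2}{4}+\nu^2,\qquad \nu_\pm=\tfrac{n-1}{2}\pm\nu .
\]
We write $\gamma_-u$ and $\gamma_+u$ for the weighted traces of \cite{GW}, which correspond to the powers $x^{\nu_-}$ and $x^{\nu_+}$ of a boundary defining function. We consider two realizations $\bP$ of $P$, defined by quadratic forms in Section \ref{sec:bvp}.
\begin{itemize}
\item[(D)] $\nu\ge0$, and $\bP$ is the Dirichlet (Friedrichs) realization.
\item[(R)] $\nu\in(0,1)$, and $\bP$ corresponds to $\gamma_+u=\Theta\gamma_-u$, where $\Theta\in\Psi^\mu(\pa X)$ is properly supported and formally self-adjoint.
\end{itemize}
The Neumann and Robin conditions of \cite{GW} are the case where $\Theta$ is a real smooth function, so that $\mu=0$. In both cases $\cH^1_\loc$ is the form domain and $\cH^{-1}_\loc$ is the corresponding dual space. The spaces $\cH^{\pm1,s}_\loc$ and wavefront sets $\WFb^{\pm1,s}$ measure conormal regularity of order $s$ relative to them. The compressed characteristic set $\cN$, its diffractive part $\gl_d$, and generalized bicharacteristics are defined in Section \ref{subsect:char}.

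\begin{theo}[Propagation of singularities]\label{theo:main}
Assume \textup{(D)}, or \textup{(R)} with $\mu\le4\nu/3$. Let $u\in\cH^{1,m}_\loc$ for some $m\in\RR$, and let $s\in\RR\cup\{+\infty\}$. Then
\[
\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(\bP u)
\]
is a union of generalized bicharacteristics that are maximally extended in $\cN\setminus\WFb^{-1,s+1}(\bP u)$.

In case \textup{(R)} with $\mu<2\nu$, the same holds with GBBs in place of generalized bicharacteristics.
\end{theo}

No evenness or mean curvature condition is imposed on $g$. A generalized bicharacteristic without infinite-order contact with the boundary is determined by any one of its points \cite[\S24.3]{Hor}. This gives the following exact law of propagation.

\begin{corr}
Assume \textup{(D)}, or \textup{(R)} with $\mu\le4\nu/3$. Let $u\in\cH^{1,m}_\loc$ and $\bP u\in\cH^{-1,s+1}_\loc$. If no null bicharacteristic has infinite-order contact with $\pa X$, then $\WFb^{1,s}(u)$ is invariant under the Melrose--Sj\"ostrand flow.
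\end{corr}

At points of infinite-order contact the curves may branch. As in the smooth case, Theorem \ref{theo:main} does not choose among the branches. Both restrictions on $\mu$ are optimal.

\begin{theo}[Sharpness]\label{theo:sharp}
Let $n\ge3$, $\nu\in(0,1)$ and $4\nu/3<\mu\le2\nu$. There are an aAdS spacetime, an operator $\Theta$ as in \textup{(R)}, and $u\in\cH^1_\loc$ with $\bP u\in\cH^{-1,\infty}_\loc$, such that $\WFb^{1,\infty}(u)$ is nonempty and lies over $\pa X$. If $\mu<2\nu$, this set is contained in $\gl_d$, so it contains no generalized bicharacteristic. If $\mu=2\nu$, it is disjoint from $\cN$.
\end{theo}

The energy proof of the smooth diffractive theorem \cite[\S24.4]{Hor} uses a multiplier transversal to the boundary. Here $P$ contains the potential $(\nu^2-\frac14)x^{-2}$, and such a multiplier produces the term $(\nu^2-\frac14)x^{-3}$. In general this term has the wrong sign and a divergent expectation.

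We get around this in two steps. At tangential frequency $h^{-1}$, we first show that only a fraction $O(h^\kappa)$ of the energy lies in the layer $x\lesssim h^{2/3-\epsilon}$. This follows from a doubling inequality for a Bessel--Airy operator on the half-line. We then switch off the transversal part of the multiplier inside the layer. The largest resulting error has a favorable sign, and the others gain a power of $h$. The threshold $4\nu/3$ arises because $\gamma_+/\gamma_-$ scales like $(h^{2/3})^{-2\nu}$ in the layer.

Several ingredients are borrowed. The function spaces and the elliptic estimate come from \cite{War,V08,GW}, and the commutants are modeled on \cite{MS,V08} and \cite[\S24.4]{Hor}. The first step is a quantitative relative of the fact that defect measures for the Dirichlet problem do not charge the diffractive set \cite{GL,BG}. Its proof uses a Morawetz multiplier, Widman's hole-filling trick, and a reduction to one dimension in the spirit of \cite{BZ}.

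Section \ref{sec:spaces} fixes the function spaces, and Section \ref{sec:bvp} sets up the boundary value problem. Section \ref{sec:semi} proves the boundary layer estimate. Theorems \ref{theo:main} and \ref{theo:sharp} are proved in Sections \ref{sec:prop} and \ref{sec:sharp}.

\section{Function spaces}\label{sec:spaces}

\subsection{Twisted Sobolev spaces}
Let $X$ be a manifold with boundary, and let $g$ be a metric of signature $(1,n-1)$ on its interior $X^\circ$. We call $(X,g)$ aAdS if $\hat g=x^2g$ extends to a smooth Lorentzian metric on $X$, the boundary is timelike, and $\hat g^{-1}(dx,dx)=-1$ on $\pa X$. Near a boundary point we can then choose coordinates in which
\[
\hat g=-dx^2+k(x,y,dy);
\]
see \cite[\S4.2]{GW}. Put $J=|\det k|^{1/2}$. In such a chart we identify $u$ with the function $v$ given by
\begin{equation}\label{eq:untwist}
\begin{aligned}
u&=x^{\nu_+}J^{-1/2}v,& a&=1+2\nu &&\text{in case (D)},\\
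u&=x^{\nu_-}J^{-1/2}v,& a&=1-2\nu &&\text{in case (R)}.
\end{aligned}
\end{equation}
Thus $a>-1$, and $\cL=L^2(X,x^2dg)$ becomes $L^2(x^a\,dx\,dy)$. Its norm is $\|\cdot\|$, and a subscript such as $x<\ell$ restricts the domain of integration. Inner products are linear in the first slot.

The space $\cH^1_\loc$ is defined by requiring $v,\pa_xv,\pa_yv\in\cL_\loc$, and $\cH^{-1}_\loc$ is the antidual of its compactly supported version. In case (R) this is the twisted Sobolev space of \cite{GW}. In case (D), $C_c^\infty(X^\circ)$ is dense because $a\ge1$. On that subspace
\[
\|\pa_xv\|^2=\int\big(|\pa_x(x^{a/2}v)|^2+(\nu^2-\tfrac14)x^{-2}|x^{a/2}v|^2\big)\,dx\,dy
\]
for either choice $a=1\pm2\nu$. So for $\nu>0$ we recover the Dirichlet space denoted $\dot\cH^1_\loc$ in \cite{GW}.

In case (R), $x^{-a}$ is integrable near $0$. Hence $v$ has a trace $v(0)=J^{1/2}\gamma_-u$, and by scaling
\begin{equation}\label{eq:trace}
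\|v(0)\|^2\le C\big(\ell^{2\nu}\|\pa_xv\|^2_{x<\ell}+\ell^{2\nu-2}\|v\|_{x<\ell}^2\big),\qquad \ell>0 .
\end{equation}
In case (D), all boundary terms below are to be omitted.

\subsection{Interaction with the b-calculus}\label{subsect:b}
We use coordinates $(x,y,\sigma,\eta)$ on ${}^{\mathrm b}T^*X$, and write $\cH^0=\cL$. For $j=0,\pm1$, a point $q$ is outside $\WFb^{j,t}(v)$ if $Av\in\cH^j_\loc$ for some $A\in\Psib^t$ elliptic at $q$. The set $\WFb^{j,\infty}(v)$ is the closure of the union of these sets over $t$. The spaces $\cH^{j,t}_\loc$ are defined as in \cite[\S3.4]{GW}.

We recall the following from \cite[\S\S2--3]{V08} and \cite[\S\S2--3]{GW}. The class $\Psib^0$ is bounded on $L^2$ with any power weight. For $A\in\Psib^t$,
\begin{equation}\label{eq:bcomm}
[\pa_x,A]=A_1\pa_x+A_0,\qquad (Av)(0)=\widehat N(A)(v(0)).
\end{equation}
Here $A_j\in\Psib^{t-j}$ and $\widehat N(A)\in\Psi^t(\pa X)$ have microsupport contained in that of $A$. These facts imply, for every $a>-1$, that $\Psib^0$ acts on $\cH^{\pm1}_\loc$. They also imply that the maps
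\begin{equation}\label{eq:maps}
\pa_x:\cH^{1,t}\to\cH^{0,t},\qquad \cH^{1,t}\hookrightarrow\cH^{0,t+1},\qquad v\mapsto v(0):\cH^{1,t}\to H^{t+\nu}(\pa X)
\end{equation}
and their adjoints are \emph{microlocal}, meaning that they do not enlarge the corresponding wavefront sets.

When $a=0$, Hardy's inequality and interpolation give
\[
\cH^{1,t}\subset\cH^{0,t+1}\cap x^{1/4}\cH^{0,t}\subset x^{1/8}\cH^{0,t+1/2}.
\]
Since $x^{1/8}\log x$ is bounded and conormal, multiplication by $\log x$ is then microlocal from $\cH^{1,t}$ to $\cH^{0,t+1/2}$.

\subsection{Tangential regularity}
Write $z=(x,y,\eta)$ and $D=-ih\pa_x$. Let $\Op$ be the semiclassical Weyl quantization \cite{Zw}. A \emph{tangential} symbol is a function of $z$, quantized in $y$ with $x$ as a parameter. The class $S(1)$ consists of the symbols that are bounded together with all their derivatives. Set
\[
\|w\|_1^2=\|w\|^2+\|Dw\|^2,
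\]
and let $\|\cdot\|_{-1}$ be the dual norm.

\begin{lemm}\label{lem:tang}
Let $v\in\cH^{\pm1,m}$ be compactly supported in the chart, with $\WFb^{\pm1,\infty}(v)\subset\{|\sigma|\le|\eta|\}$. Then $\la D_y\ra^{-M}v\in\cH^{\pm1}$ for some $M$. If $z_0=(x_0,y_0,\eta_0)$ and $\eta_0\ne0$, the following are equivalent:
\begin{enumerate}
\item $\WFb^{\pm1,t}(v)$ contains no point $(x_0,y_0,\sigma,\eta_0)$;
\item $\int_0^1h^{-2(t\pm1)}\|\Op(\chi)v\|_{\pm1}^2\,\frac{dh}h<\infty$ for some tangential $\chi\in C_c^\infty$ with $\chi(z_0)\neq0$;
\item the same holds for all $\chi$ supported in some neighborhood of $z_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $A\in\Psib^0$ microsupported in $\{|\sigma|<2|\eta|\}$, with $v-Av\in\cH^{\pm1,\infty}$. Every tangential pseudodifferential operator $B=B(x,y,D_y)$ maps $v-Av$ into $\cH^{\pm1}$.

Left composition with $B$ acts on the symbol of $A$ by the symbol product in $(y,\eta)$, with $(x,\sigma)$ as parameters. The symbol of $A$ decays rapidly where $|\sigma|\ge2|\eta|$. Therefore $BA$ is a b-pseudodifferential operator with the expected principal symbol and microsupport; compare \cite[Theorem 18.1.35]{Hor}.

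This proves the first claim. It also shows that (1) holds exactly when $Bv\in\cH^{\pm1}$ for some $B$ of order $t$ elliptic at $z_0$. Conditions (2) and (3) are the Littlewood--Paley form of this last property, because at frequencies $|\eta|\sim h^{-1}$ the $\cH^{\pm1}$ norm is comparable to $h^{\mp1}\|\cdot\|_{\pm1}$.
\end{proof}

\section{The boundary value problem}\label{sec:bvp}

\subsection{The Dirichlet form}
We define $\bP:\cH^1_\loc\to\cH^{-1}_\loc$ by $\la\bP u,u'\ra=\cE(u,u')$. In case (D), $\cE$ is the continuous extension of $\int Pu\,\bar u'\,dg$ from $C_c^\infty(X^\circ)$.

In case (R), take an admissible twisting function as in \cite[\S4.3]{GW}. This is a positive function
\[
F=x^{\nu_-}(F_0+F_1x\log x),\qquad F^{-1}PF\in x^2L^\infty_\loc,
\]
where $F_0,F_1$ are smooth, $F_0|_{\pa X}=1$, and $F_1=0$ unless $\nu=1/2$. With $d_Fu=Fd(F^{-1}u)$, put
\[
\cE(u,u')=\int\big(-g^{-1}(d_Fu,d_F\bar u')+(F^{-1}PF)\,u\bar u'\big)\,dg+\la\Theta\gamma_-u,\gamma_-u'\ra_{\pa X}.
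\]
Increasing $\mu$ if necessary, we assume $\mu\ge0$. Until Section \ref{sec:sharp} we also assume $\mu<2\nu$.

\begin{lemm}\label{lem:normal}
Under the identification \eqref{eq:untwist},
\begin{equation}\label{eq:form}
\cE(v,\varphi)=\la\pa_xv,\pa_x\varphi\ra-\la Rv,\varphi\ra+\la b\,\pa_xv,\varphi\ra+\la bv,\pa_x\varphi\ra+\la\Theta_1v(0),\varphi(0)\ra .
\end{equation}
Here $R=R(x,y,D_y)$ is a symmetric differential operator with real smooth coefficients and principal symbol $r=k^{-1}(\eta,\eta)$. The operator $\Theta_1$ is formally self-adjoint of order $\mu$. For a real smooth function $b_0$, we have $b=b_0(y)$ if $a\ne0$, and $b=b_0(y)\log x$ if $a=0$.
\end{lemm}

\begin{proof}
With $\rho=x^{2-n}J$, direct computation gives
\[
\rho^{1/2}x^{-2}P\rho^{-1/2}=-\pa_x^2+\frac{\nu^2-\frac14}{x^2}+\frac{W(y)}x-R,\qquad W=\Big(1-\frac n2\Big)\pa_x\log J\big|_{x=0},
\]
with $R$ as stated. Moreover $\rho^{1/2}u=x^{a/2}v$ and $\frac a2(\frac a2-1)=\nu^2-\frac14$. Take $b=-W/a$ if $a\ne0$, and $b=-W\log x$ if $a=0$. Then $-x^{-a}\pa_x(x^ab)=W/x$, so \eqref{eq:form} holds for functions supported in the interior. This settles case (D) by density.

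In case (R), write $F=x^{\nu_-}J^{-1/2}e^\psi$. The normal part of the form is $\|\pa_xv-\psi_xv\|^2$, and
\[
\psi_x=\psi_0(y)\log x+\psi_1(y)+O(x\log^2x),
\]
with $\psi_0=0$ unless $a=0$. Integrate the remainder in $\psi_x$ by parts in $x$, and the tangential cross terms by parts in $y$. No boundary terms arise, since $a>-1$. Apart from the $\Theta$ term, $\cE(v,v)$ then differs from the first four terms of \eqref{eq:form} by
\[
-\int\big(\psi_0\log x+\psi_1+b\big)\,\pa_x|v|^2\,x^a\,dx\,dy
\]
and a potential of size $O(1+\log^2x)$. The two forms agree in the interior. Hence the potential vanishes, and the bracket is $0$ if $a\ne0$ and $\psi_1$ if $a=0$. So we can take $\Theta_1=J^{1/2}\Theta J^{-1/2}$, with $\psi_1$ added when $a=0$.
\end{proof}

\subsection{The characteristic variety and bicharacteristics}\label{subsect:char}
Let $p=\xi^2-r$, so that
\[
H_p=2\xi\pa_x+(\pa_xr)\pa_\xi+H_{-r},\qquad H_{-r}=-\pa_\eta r\cdot\pa_y+\pa_yr\cdot\pa_\eta .
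\]
The set $\cN$ is the image of $\{p=0\}\setminus0$ in ${}^{\mathrm b}T^*X$ under $\sigma=x\xi$. Over the boundary it is the union of the hyperbolic and glancing sets
\[
\hyp=\{x=\sigma=0,\ r>0\},\qquad \gl=\{x=\sigma=0,\ r=0\}.
\]
The \emph{diffractive set} is $\gl_d=\gl\cap\{\pa_xr>0\}$. At a glancing point, $H_pz$ equals $\mathsf W=(0,-\pa_\eta r,\pa_yr)$.

The \emph{broken flow} follows $H_p$ in $x\ge0$ and reverses the sign of $\xi$ at points of $\hyp$. It is a continuous local flow on $(\cN\setminus\gl)\cup\gl_d$. Indeed, near $\gl_d$ the function $\xi$ is strictly increasing along trajectories, so each one meets the boundary at most once.

\begin{defi}\label{def:gbb}
A continuous curve $\gamma$ in $\cN$ is a \emph{GBB} if it satisfies two conditions. It follows the broken flow near each time at which it lies outside $\gl$. At each time at which it lies in $\gl$, the function $z\circ\gamma$ is differentiable with derivative $\mathsf W$.

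A GBB is a \emph{generalized bicharacteristic} if it also follows the broken flow near each time at which it lies in $\gl_d$.
\end{defi}

\begin{rema}
The first notion is that of \cite{V12,GW}. To identify the second with \cite[Definition 24.3.7]{Hor}, we must check that $\xi(t)=o(|t-t_0|)$ when $\gamma(t_0)\in\gl\setminus\gl_d$.

Along $\gamma$ the function $r=\xi^2$ is Lipschitz, with derivative $2\xi\pa_xr$ almost everywhere. Hence $|\xi(t)|\le|\int_{t_0}^t|\pa_xr|\,|$, which suffices if $\pa_xr=0$ at $\gamma(t_0)$. If $\pa_xr<0$ there, then $r(0,y,\eta)\ge\xi^2+cx$ along $\gamma$, while the derivative of $r(0,y,\eta)$ is $O(x)$. Gronwall's inequality gives $x=\xi=0$ near $t_0$.
\end{rema}

\subsection{Elliptic estimates}

\begin{lemm}\label{lem:ell}
If $u\in\cH^{1,m}_\loc$ and $s\in\RR$, then
\[
\WFb^{-1,s}(\bP u)\subset\WFb^{1,s}(u)\subset\WFb^{-1,s}(\bP u)\cup\cN .
\]
\end{lemm}

\begin{proof}
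Only boundary points need attention. Write $\bP=\bP^0+\bP^1$, where $\bP^0$ comes from the first two terms of \eqref{eq:form}. By Section \ref{subsect:b}, $\bP^0$ is microlocal from $\cH^{1,t}$ to $\cH^{-1,t}$. Likewise $\bP^1$ is microlocal from $\cH^{1,t}$ to $\cH^{-1,t+\kappa_0}$, where
\begin{equation}\label{eq:kappa0}
\kappa_0=\tfrac12\ \text{ in case (D)},\qquad \kappa_0=\min(\tfrac12,2\nu-\mu)\ \text{ in case (R)}.
\end{equation}
This gives the first inclusion.

For the second we follow \cite[\S6.2]{GW}. Let $q\notin\cN\cup\WFb^{-1,s}(\bP v)$. By induction on $s$ we may assume $q\notin\WFb^{1,s-\kappa_0}(v)$, and then $q\notin\WFb^{-1,s}(\bP^0v)$. Either $\sigma\neq0$ or $r<0$ at $q$, so $\sigma^2/(2\delta^2)-r>0$ at $q$ for small $\delta$.

Let $A\in\Psib^s$ be elliptic at $q$, microsupported near $q$, and supported in $x<\delta$. Let $A_j$ be regularizations of $A$ that are bounded in $\Psib^s$. Commuting by means of \eqref{eq:bcomm} gives
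\[
\la\bP^0A_jv,A_jv\ra=\la A_j\bP^0v,A_jv\ra+O(1).
\]
On functions supported in $x<\delta$ we have $\|\pa_xw\|^2\ge\frac12\|\pa_xw\|^2+\frac1{2\delta^2}\|x\pa_xw\|^2$. By G\aa rding's inequality, the left side above is therefore at least $c\|A_jv\|^2_{\cH^1}-O(1)$. So $A_jv$ is bounded in $\cH^1$, and $Av\in\cH^1$.
\end{proof}

\section{Semiclassical estimates}\label{sec:semi}

\subsection{The localized form}
Fix $q_0\in\hyp\cup\gl$, with coordinates $z_0=(0,y_0,\eta_0)$. In this section, and in the proofs of Section \ref{subsect:glancing} and Section \ref{subsect:diffr}, we replace $r$ by a real tangential symbol in $S(1)$ that is defined for all $x\in\RR$ and agrees with $r$ near $z_0$. We arrange that
\begin{equation}\label{eq:global}
r\ge c>0\ \text{ if }q_0\in\hyp,\qquad \pa_xr|_{x=0}\ge c>0\ \text{ if }q_0\in\gl_d .
\end{equation}
Let $\theta$ be real, bounded in $S(1)$, and equal to the full Weyl symbol of $h^\mu\Theta_1$ near $(y_0,\eta_0)$. Cut off $b$ so that it has compact support. With $R_h=\Op(r)$ and $T=\Op(\theta)$, define $P_h$ on the half-space by
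\begin{multline*}
\la P_hw,\varphi\ra=\la Dw,D\varphi\ra-\la R_hw,\varphi\ra\\
+h^2\la b\,\pa_xw,\varphi\ra+h^2\la bw,\pa_x\varphi\ra+h^{2-\mu}\la Tw(0),\varphi(0)\ra .
\end{multline*}
Let $P_h^0$ be the same operator with $b=0$. We have
\begin{equation}\label{eq:small}
\|bw\|\le C|\log h|\,\|w\|_1,\qquad \|w(0)\|\le Ch^{\nu-1}\|w\|_1 .
\end{equation}
The second bound is \eqref{eq:trace} with $\ell=h$. For the first when $a=0$, split at $x=h$ and use $\sup_x\|w(x)\|^2\le Ch^{-1}\|w\|_1^2$. Thus the last three terms of $P_h$ are $O(h^{\kappa_0})\|w\|_1\|\varphi\|_1$, with $\kappa_0$ as in \eqref{eq:kappa0}.

\begin{lemm}\label{lem:comm}
Let $m\in S(1)$ be real and tangential, and let $M=\Op(m)$ and $f=P_hw$.
\begin{enumerate}
\item We have $\|[P_h,M]w\|_{-1}\le Ch\|w\|_1$, and
\[
\tfrac2h\Im\la f,Mw\ra=2\Re\la\Op(\pa_xm)Dw,w\ra+\la\Op(H_{-r}m)w,w\ra+O(h^{\kappa_0})\|w\|_1^2 .
\]
\item There are a constant $\Lambda$ and a function $w_1$, independent of $M$, such that $P_h(w-w_1)=\Lambda w_1$ and
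\[
\|w_1\|_1\le C\|f\|_{-1},\qquad \|Mw_1\|_1\le C\|Mf\|_{-1}+Ch\|f\|_{-1}.
\]
\end{enumerate}
The same statements hold for $P_h^0$.
\end{lemm}

\begin{proof}
Let $M'=\Op(\pa_xm)$. Expanding the form gives
\begin{multline*}
\la P_hw,M\varphi\ra-\la P_hMw,\varphi\ra\\
=ih\big(\la M'Dw,\varphi\ra+\la M'w,D\varphi\ra+\la\Op(H_{-r}m)w,\varphi\ra\big)+O(h^{1+\kappa_0})\|w\|_1\|\varphi\|_1 .
\end{multline*}
To bound the error, use \eqref{eq:small} and the fact that commuting $M$ with $T$ or $b_0$ gains a factor $h$. This proves (1).

For large $\Lambda$, the operator $P_h+\Lambda$ is uniformly coercive for $\|\cdot\|_1$. Take $w_1=(P_h+\Lambda)^{-1}f$. Then $(P_h+\Lambda)Mw_1=Mf+[P_h,M]w_1$, which gives (2).
\end{proof}

\subsection{A model on the half-line}
In this subsection, functions depend only on $x$, primes denote derivatives, and norms refer to the measure $x^a\,dx$.

\begin{lemm}\label{lem:mor}
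Let $w\in H^1$ have compact support and take values in a Hilbert space. Let $V(x)$ be a $C^1$ family of bounded self-adjoint operators, and let $B$ be bounded and self-adjoint. Suppose $f\in L^2$ and
\[
\la w',\varphi'\ra-\la Vw,\varphi\ra+\la Bw(0),\varphi(0)\ra=\la f,\varphi\ra
\]
for all compactly supported $\varphi\in H^1$. Let $\varrho$ be real, smooth, and a multiple of $x$ near $0$. Put $\varrho_1=\varrho'+a\varrho/x$ and $e_\varrho=-\frac12x^{-a}(x^a\varrho_1')'$. Then
\[
\Re\la f,2\varrho w'+\varrho_1w\ra=2\la\varrho'w',w'\ra+\la(\varrho V'+e_\varrho)w,w\ra+\varrho_1(0)\la Bw(0),w(0)\ra .
\]
\end{lemm}

\begin{proof}
The equation gives $(x^aw')'=-x^a(Vw+f)$. Hence $xw''=-aw'-x(Vw+f)\in L^2$, and $xw'\in H^1$. Also $x^aw'$ is bounded near $0$, so $xw'$ has trace zero when $a<1$.

We may therefore take $\varphi=2\varrho w'+\varrho_1w$. The identity follows on integrating by parts and using $x^a\varrho_1=(x^a\varrho)'$. The endpoint terms are $x$ times integrable functions, so they tend to zero along a sequence $x\to0$.
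\end{proof}

Fix a smooth function $\varrho_0$ with $\varrho_0'>0$, equal to $x$ near $0$ and to $2-1/x$ for large $x$. Then $e_{\varrho_0}$ is bounded and tends to $0$ at infinity. For scalar functions, put
\[
Q(w,\varphi)=\la w',\varphi'\ra-\la(\lambda+cx)w,\varphi\ra+\theta\,w(0)\overline{\varphi(0)} .
\]

\begin{prop}\label{prop:ode}
Given $C_0\ge1$, there are $C,\alpha>0$ with the following property. Let $\lambda\in\RR$, $c\in[C_0^{-1},C_0]$, $\theta\in[-C_0,C_0]$ and $1\le K'\le K$. Suppose $w\in H^1(0,K)$ and $|Q(w,\varphi)|\le\mathcal F\|\varphi\|_{H^1}$ for all $\varphi$ supported in $[0,K)$. Then
\[
\|w\|_{x<K'}\le C(K'/K)^\alpha\|w\|_{x<K}+CK\mathcal F .
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose $w\in H^1$ is supported in $[0,K]$ and $Q(w,\cdot)=\la f,\cdot\ra$ with $f\in L^2$. We claim that
\begin{equation}\label{eq:step1}
\|w'\|+(K+|\lambda|)^{1/2}\|w\|\le CK\|f\| .
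\end{equation}
Choose $x_0\ge1$ such that $c\varrho_0+e_{\varrho_0}\ge C_0^{-1}$ for $x\ge x_0$. Put
\[
Y=\|w'\|^2_{x<2x_0}+K^{-1}\|w'\|^2+\|w\|^2 .
\]
Apply Lemma \ref{lem:mor} with $\varrho=\varrho_0+x/K$, for which $e_\varrho=e_{\varrho_0}$. Estimate the boundary term by \eqref{eq:trace} with a small fixed $\ell$. This gives $Y\le C\|f\|(\|w'\|+\|w\|)+C\|w\|^2_{x<x_0}$, and hence
\begin{equation}\label{eq:Y}
Y\le CK\|f\|^2+C\|w\|^2_{x<x_0}.
\end{equation}
Test the equation with $\psi w$, where $\psi\ge0$ equals $1$ on $[0,x_0]$ and is supported in $[0,2x_0)$. This gives $|\lambda|\,\|w\|^2_{x<x_0}\le C(Y+\|f\|^2)$. So the last term of \eqref{eq:Y} can be absorbed if $|\lambda|\ge\lambda_0$, for some large fixed $\lambda_0$.

Now let $|\lambda|\le\lambda_0$. The function $\mathsf w=x^{a/2}w$ solves
\[
-\mathsf w''-V\mathsf w=x^{a/2}f,\qquad V=\lambda+cx-(\nu^2-\tfrac14)x^{-2}.
\]
Choose $x_1\ge x_0$ such that $V\ge1$ and $V'\ge0$ for $x\ge x_1$. On that range, $E=|\mathsf w'|^2+V|\mathsf w|^2$ satisfies $E'\ge-2x^{a/2}|f|E^{1/2}$. Since $E=0$ for $x>K$, we get $E(x_1)\le K\|f\|^2$. Solving the equation backwards from $x_1$ gives
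\[
\|w\|^2_{\rho/2<x<x_1}\le C_\rho K\|f\|^2\qquad\text{for each }\rho>0 .
\]

For $\varphi$ supported in $[0,\rho]$, we have $\|\varphi\|\le C\rho\|\varphi'\|$ and $|\varphi(0)|\le C\rho^\nu\|\varphi'\|$. Thus $Q$ is coercive on such functions if $\rho$ is small. Let $\psi$ be a real cutoff equal to $1$ on $[0,\rho/2]$ and supported in $[0,\rho]$. From $Q(\psi w,\psi w)=\Re\la f,\psi^2w\ra+\|\psi'w\|^2$ we obtain $\|w\|^2_{x<\rho/2}\le CK\|f\|^2$.

Hence $Y\le CK\|f\|^2$ for every $\lambda$. Testing with $w$ gives $|\lambda|\|w\|^2\le C(\|w'\|^2+K\|w\|^2+\|f\|\|w\|)$, and \eqref{eq:step1} follows.

\emph{Step 2.} Suppose only that $w\in H^1$ is supported in $[0,K]$, and let $f=Q(w,\cdot)\in H^{-1}$. We claim that
\begin{equation}\label{eq:step2}
\|w\|\le CK\|f\|_{H^{-1}} .
\end{equation}
Take $\Lambda=C_1(K+|\lambda|)$ with $C_1$ large. Then
\[
Q(\varphi,\varphi)+\Lambda\|\varphi\|^2\ge\tfrac12\big(\|\varphi'\|^2+\Lambda\|\varphi\|^2\big)
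\]
for $\varphi$ supported in $[0,3K]$. Solve $Q(w_1,\cdot)+\Lambda\la w_1,\cdot\ra=f$ in this space of functions. The solution satisfies $\|w_1'\|+\Lambda^{1/2}\|w_1\|\le C\|f\|_{H^{-1}}$.

Let $\psi=\psi(x/K)$ equal $1$ near $[0,K]$ and be supported in $[0,2K]$. Then $Q(w-\psi w_1,\cdot)$ is represented by
\[
\Lambda\psi w_1+x^{-a}(x^a\psi'w_1)'+\psi'w_1',
\]
whose $L^2$ norm is at most $C\Lambda^{1/2}\|f\|_{H^{-1}}$. Now \eqref{eq:step1} gives $\|w-\psi w_1\|\le CK\|f\|_{H^{-1}}$, which proves \eqref{eq:step2}.

\emph{Step 3.} Let $w$ be as in the statement, and let $1\le L\le K/2$. Take $\psi=\psi(x/L)$ equal to $1$ on $[0,L]$ and supported in $[0,2L)$. Then
\[
Q(\psi w,\varphi)=Q(w,\psi\varphi)+\la\psi'w,\varphi'\ra+\la w,x^{-a}(x^a\psi'\varphi)'\ra .
\]
So \eqref{eq:step2} gives the doubling inequality
\[
\|w\|^2_{x<L}\le C\|w\|^2_{L<x<2L}+CK^2\mathcal F^2 .
\]
Adding $C\|w\|^2_{x<L}$ to both sides, we get $\|w\|^2_{x<L}\le\frac C{C+1}\|w\|^2_{x<2L}+K^2\mathcal F^2$. Iterating this from $L=K'$ finishes the proof.
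\end{proof}

\subsection{Non-concentration at the boundary}
Put $\epsilon=1/72$ in case (D) and $\epsilon=\nu/72$ in case (R). Set
\[
\ell=h^{2/3-\epsilon}.
\]

\begin{prop}\label{prop:layer}
Let $q_0\in\hyp\cup\gl_d$. If $q_0\in\gl_d$ and we are in case \textup{(R)}, assume $\mu\le4\nu/3$. There is $\kappa_1>0$, depending only on $P_h$, such that for small $h$ and all $w$,
\[
\|w\|_{x<2\ell}+\|Dw\|_{x<2\ell}\le Ch^{\kappa_1}N,\qquad N=\|w\|_1+h^{-1}\|P_hw\|_{-1}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:small}, $\|P_h^0w\|_{-1}\le Ch|\log h|N$. Let $\psi=\psi(x/\ell)$ equal $1$ on $[0,2\ell]$ and be supported in $[0,3\ell]$. Testing with $\psi^2w$ gives
\begin{equation}\label{eq:cacc}
\|\psi Dw\|^2=\la R_h\psi w,\psi w\ra+O(h^{\kappa_0}+h^{1/3})N^2 .
\end{equation}

\emph{The hyperbolic case.} Here $R_h\ge c/2$, by \eqref{eq:global}. In view of \eqref{eq:cacc}, it suffices to bound $\|Dw\|_{x<3\ell}$. By Lemma \ref{lem:comm}(2) and a fixed cutoff in $x$, we may assume that $w$ has compact support in $x$ and $\|P_h^0w\|\le Ch|\log h|N$. Apply Lemma \ref{lem:mor} to $h^{-2}P_h^0$ with $\varrho=\ell\varrho_0(x/\ell)$. Since $\varrho=O(\ell)$ and $e_\varrho=O(\ell^{-2})$, we obtain
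\[
\|Dw\|^2_{x<3\ell}\le C\big(\ell|\log h|+h^2\ell^{-2}+h^{\kappa_0}\big)N^2 .
\]

\emph{The diffractive case.} Since $R_h$ is bounded, \eqref{eq:cacc} shows that it suffices to bound $\|w\|_{x<3\ell}$. We do this by freezing coefficients. Put $\delta=\frac13-12\epsilon$. Choose real cutoffs
\[
\chi_j=\chi\big(h^{-\delta}(y,\eta)-j\big),\qquad j\in\mathbb Z^{2n-2},
\]
with $\chi\in C_c^\infty$ and $\sum\chi_j^2=1$. Let $c_j$ and $\theta_j$ be the values of $\pa_xr|_{x=0}$ and $\theta$ at the point $h^\delta j$.

The sequence $(\chi_j)$ is an $\ell^2$-valued symbol in the class $S_\delta$. Let $S=(\Op(\chi_j))_j$ be its quantization. The $S_\delta$ calculus \cite[Chapter 4]{Zw} gives, in operator norm,
\begin{gather*}
S^*S=1+O(h^{1-2\delta}),\qquad R_h(0)S-SR_h(0)=O(h^{1-\delta}),\\
x(c_j)S-S\big(R_h(x)-R_h(0)\big)=O(xh^\delta+x^2),\qquad (\theta_j)S-ST=O(h^\delta).
\end{gather*}
Here $(c_j)$ and $(\theta_j)$ act diagonally on sequences.

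Now dilate $x$ unitarily by the factor $h^{2/3}$, and divide the form by $h^{2/3}$. Let $(w_j)$ be the dilate of $Sw$. Let $Q_j$ be the form $Q$ with parameters
\[
\lambda=h^{-2/3}R_h(0),\qquad c=c_j,\qquad \theta=h^{4\nu/3-\mu}\theta_j .
\]
The power $h^{4\nu/3-\mu}$ arises because the dilation multiplies traces by $h^{(2-2\nu)/3}$. It is bounded, by hypothesis. For the same reason, \eqref{eq:small} shows that the dilate of $w$ has trace $O(h^{(\nu-1)/3})N$.

Put $K=h^{-2\epsilon}$, and let $(\varphi_j)$ be supported in $[0,K)$. Compare $\sum_jQ_j(w_j,\varphi_j)$ with the pairing of $P_h^0w$ and $S^*(\varphi_j)$. The bounds above give
\begin{align*}
\Big|\sum_jQ_j(w_j,\varphi_j)\Big|
&\le C\big(h^{\frac13}|\log h|+h^{\frac13-\delta}+Kh^\delta+K^2h^{\frac23}+h^{\delta+\frac{\nu-1}3}\big)N\,\|(\varphi_j)\|_{H^1}\\
&\le CK^2h^{12\epsilon}N\,\|(\varphi_j)\|_{H^1}.
\end{align*}
The last term in the first line is present only in case (R), where it equals $h^{12\epsilon}$.

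The operator $\lambda$ is self-adjoint on $L^2(\RR^{n-1})$ and independent of $x$. By the spectral theorem we may regard it as a real parameter. Apply Proposition \ref{prop:ode} with $K'=3h^{-\epsilon}$, square, integrate over the spectrum, and sum over $j$. The result is
\[
\|w\|_{x<3\ell}\le C\big(h^{\alpha\epsilon}+K^3h^{12\epsilon}\big)N=C\big(h^{\alpha\epsilon}+h^{6\epsilon}\big)N .\qedhere
\]
\end{proof}

\section{Propagation of singularities}\label{sec:prop}

Fix $u\in\cH^{1,m}_\loc$, and write
\[
\Sigma_s=\WFb^{1,s}(u)\setminus\WFb^{-1,s+1}(\bP u).
\]
By Lemma \ref{lem:ell}, $\Sigma_s\subset\cN$. Until Section \ref{subsect:end}, $s$ is finite.

\subsection{Preliminary reductions}
Fix $q_0\in(\hyp\cup\gl)\setminus\WFb^{-1,s+1}(\bP u)$ and the operator $P_h$ associated with it. Choose $\kappa>0$ such that $2\kappa\le\min(\kappa_0,3\epsilon)$. When Proposition \ref{prop:layer} applies, we also require $2\kappa\le\kappa_1$.

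The next two propositions deduce $q_0\notin\Sigma_s$ from hypotheses that persist when $s$ is decreased. The conclusion is trivial for $s\le m$. By induction we may therefore assume
\begin{equation}\label{eq:induct}
q_0\notin\WFb^{1,s-\kappa}(u).
\end{equation}

We say that a quantity $N(h)\ge0$ has \emph{order $t$} if
\[
\int_0^{h_0}h^{-2t-2}N(h)^2\,\frac{dh}h<\infty\qquad\text{for some }h_0>0 .
\]
The letter $\cR$ denotes any quantity of order $s$.

\begin{lemm}\label{lem:reduce}
Assume \eqref{eq:induct}. There are a neighborhood $U$ of $z_0$, a distribution $v$ as in Lemma \ref{lem:tang}, and a family $w=w_h$ with $f=P_hw\in\cL$, such that:
\begin{enumerate}
\item $\WFb^{1,s}(v)=\Sigma_s$ over $U$;
\item $N=\|w\|_1+h^{-1}\|f\|$ has order $s-\kappa$, so that $h^\kappa N\le\cR$;
\item $h^{-1}\|\Op(\chi)f\|+\|\Op(\chi)(w-v)\|_1\le\cR$ for each $\chi\in C_c^\infty(U)$.
\end{enumerate}
\end{lemm}

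\begin{proof}
Let $\Gamma\subset\{|\sigma|<|\eta|\}$ be a small conic neighborhood of $q_0$, disjoint from $\WFb^{1,s-\kappa}(u)$ and from $\WFb^{-1,s+1}(\bP u)$. Let $A\in\Psib^0$ be microsupported in $\Gamma$ and microlocally equal to $1$ on a smaller neighborhood $\Gamma_1$. Let $v$ correspond to $Au$ under \eqref{eq:untwist}.

By Lemma \ref{lem:ell}, $\WFb^{1,s+1}(v)\subset\cN$, and hence $\WFb^{-1,s+1}(\bP v)\subset\cN\setminus\Gamma_1$. We have $|\sigma|\le Cx|\eta|$ on $\cN$, so every point of $\cN$ with $z$ close to $z_0$ lies in $\Gamma_1$. This gives (1). It also shows that $\WFb^{-1,s+1}(\bP v)$ has no point with $z$ close to $z_0$.

Take tangential cutoffs $\chi_*$ and $\tilde\chi$ supported close to $z_0$, with $\chi_*=1$ on $U$ and $\tilde\chi=1$ near $\supp\chi_*$. Put $\tilde v=\Op(\tilde\chi)v$ and $w=\Op(\chi_*)\tilde v$. By Lemma \ref{lem:tang}, $\|\tilde v\|_1$ has order $s-\kappa$, and $h\|\Op(\chi_*)\bP v\|_{-1}$ has order $s$.

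The Weyl symbol of $h^2R$ is $r+O(h^2)$. By pseudolocality in $(y,\eta)$,
\[
P_hw=h^2\Op(\chi_*)\bP v+[P_h,\Op(\chi_*)]\tilde v+O\big(h^2\|\tilde v\|_1+h^\infty\big)
\]
in the norm $\|\cdot\|_{-1}$. The commutator term is $O(h\|\tilde v\|_1)$, and it becomes $O(h^\infty)$ after applying $\Op(\chi)$ with $\chi\in C_c^\infty(U)$. Thus (2) and (3) hold with $f$ measured in $\|\cdot\|_{-1}$. Subtracting the function $w_1$ of Lemma \ref{lem:comm}(2) from $w$ gives the $\cL$ bounds.
\end{proof}

Both commutants are built from the functions
\[
\omega=|z-z_0|^2,\qquad \chi_1=\psi(\omega/\delta)^2,\qquad \chi_0(t)=e^{-1/t}\,\mathbf 1_{t>0}.
\]
Here $\psi\ge0$ equals $1$ on $(-\infty,2]$ and vanishes on $[3,\infty)$. The number $\delta>0$ is small enough that $\supp\chi_1\subset U$. Note that $\chi_0=t^2\chi_0'$, and that $\chi_0'$ has a smooth square root.

\subsection{The glancing region}\label{subsect:glancing}

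\begin{prop}\label{prop:gl}
Let $q_0\in\gl\cap\Sigma_s$, and let $\phi_0(z)$ be real and smooth. If $\phi_0|_{\Sigma_s}$ has a local minimum at $q_0$, then $H_{-r}\phi_0(z_0)=0$.
\end{prop}

\begin{proof}
Suppose that $\phi_0(z_0)=0$, that $\phi_0\ge0$ on $\Sigma_s$ near $q_0$, and that $H_{-r}\phi_0(z_0)\ne0$. We show $q_0\notin\Sigma_s$. Complex conjugation preserves our class of problems and reverses the sign of $(\sigma,\eta)$. So we may assume $H_{-r}\phi_0(z_0)>0$.

Put
\[
\phi=\phi_0+\omega,\qquad m=\chi_1\chi_0(\delta-\phi),\qquad e=\big(\chi_1\chi_0'(\delta-\phi)\big)^{1/2},\qquad B=\Op(e).
\]
On $\supp\chi_1$ we have $H_{-r}\phi\ge c_0>0$, $|\pa_x\phi|\le C_0$ and $|r|\le C_0\delta^{1/2}$, with constants independent of small $\delta$.

The terms of $dm$ in which $\chi_1$ is differentiated are supported in $\{\omega\ge2\delta,\ \phi\le\delta\}$. There $\phi_0\le-\delta$, so $\Sigma_s$ has no point over this set. By Lemmas \ref{lem:tang} and \ref{lem:reduce}, these terms contribute at most $\cR^2$ to the identity in Lemma \ref{lem:comm}(1). The sharp G\aa rding inequality then gives
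\[
c_0\|Bw\|^2\le2C_0\|DBw\|\,\|Bw\|+2h^{-1}|\la f,\Op(m)w\ra|+\cR^2 .
\]
Since $m$ is a smooth multiple of $e$, the middle term on the right is at most $\cR\|Bw\|+\cR^2$. Also $\la P_hBw,Bw\ra=O(h)N^2$, so
\[
\|DBw\|^2\le\la R_hBw,Bw\ra+Ch^{\kappa_0}N^2\le C_0\delta^{1/2}\|Bw\|^2+\cR^2 .
\]
For small $\delta$ these two inequalities give $\|Bw\|_1\le\cR$. Since $e(z_0)\neq0$, Lemma \ref{lem:tang} shows that $q_0\notin\Sigma_s$.
\end{proof}

\subsection{The hyperbolic and diffractive regions}\label{subsect:diffr}
We need a division lemma that keeps track of a sign; compare \cite[\S24.4]{Hor}.

\begin{lemm}\label{lem:div}
There are real functions $\alpha_0,\alpha_1\in C^\infty(\RR^2)$ such that
\[
\chi_0(t-\xi)=\alpha_0(t,\xi^2)-\xi\alpha_1(t,\xi^2),\qquad \alpha_1\ge0\ \text{ on }[-1,1]^2 .
\]
\end{lemm}

\begin{proof}
Whitney's theorem on even functions gives smooth $\alpha_0,\alpha_1$ satisfying the identity. Since $\chi_0$ is increasing, $\alpha_1(t,\rho)\ge0$ for $\rho\ge0$. For each $M$, uniformly in $|t|\le1$,
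\[
\alpha_1(t,\rho)=\sum_{j<M}\frac{\chi_0^{(2j+1)}(t)}{(2j+1)!}\rho^j+O(|\rho|^M).
\]
The sum vanishes for $t\le0$. For $0<t\le1$ we have $|\chi_0^{(2j+1)}(t)|\le C_jt^{-4j}\chi_0'(t)$, so the sum is nonnegative when $|\rho|\le c_Mt^4$. In the remaining region $t\le C|\rho|^{1/4}$, and the sum is $O(|\rho|^M)$.

The negative part of $\alpha_1$ is therefore $O(|\rho|^\infty)$. Let $d_j$ be its supremum over $|t|\le1$ and $2^{-j-1}\le-\rho\le2^{-j}$. Take $\beta\in C_c^\infty(-\infty,0)$ with $\beta\ge0$ and $\beta=1$ on $[-1,-\frac12]$. Adding the smooth function $\sum_{j\ge0}d_j\beta(2^j\rho)$ to $\alpha_1$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:diffr}
Let $q_0$ satisfy the hypotheses of Proposition \ref{prop:layer}. If $q_0\in\Sigma_s$, then $q_0$ lies in the closures of both $\Sigma_s\cap\{\sigma<0\}$ and $\Sigma_s\cap\{\sigma>0\}$.
\end{prop}

\begin{proof}
By conjugation, it is enough to assume that $\Sigma_s\cap\{\sigma<0\}$ misses a neighborhood of $q_0$ and to deduce $q_0\notin\Sigma_s$. We run the argument first for hyperbolic points and then for diffractive points. In the second run we therefore know that $\Sigma_s$ contains no hyperbolic point near $q_0$.

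\emph{Step 1: the commutant.} Let $\varkappa=x$ if $q_0\in\hyp$, and $\varkappa=1$ if $q_0\in\gl_d$. Put $\phi=\varkappa\xi+\omega$ and $\xi_0=r(z_0)^{1/2}$. At the points $(z_0,\pm\xi_0)$ we have $\phi=0$. At the same points, $H_p\phi$ equals $2\xi_0^2$ in the first case and $\pa_xr$ in the second, so it is positive. Define
\[
m_0=\chi_1\alpha_0(\delta-\omega,\varkappa^2r),\qquad m_1=-\varkappa\chi_1\alpha_1(\delta-\omega,\varkappa^2r),\qquad m=m_0+m_1\xi .
\]
For small $\delta$, we have $m_1\le0$ in $x\ge0$. On $\{p=0\}$ we have $m=\chi_1\chi_0(\delta-\phi)$.

Choose $\chi_2\in C_c^\infty(\RR_\xi)$ equal to $1$ near $\pm\xi_0$ and supported close to these points. Take $\delta$ so small that $H_p\phi>0$ on $\supp(\chi_1\chi_2)$, and that $\chi_2=1$ near $\{p=0\}\cap\supp\chi_1$. Put
\[
e=\chi_2\big(\chi_1\chi_0'(\delta-\phi)H_p\phi\big)^{1/2},\qquad e_c=\chi_2\chi_0(\delta-\phi)H_p\chi_1 .
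\]
The field $H_p$ is tangent to $\{p=0\}$, and $dp\ne0$ on this set over $\supp\chi_1$. Hence
\begin{equation}\label{eq:symbols}
H_pm=-e^2+e_c+c_1p,\qquad m=c_2e+c_3p,\qquad c_i\in S(1).
\end{equation}
These are identities on $T^*\RR^n$, including the region $x<0$.

\emph{Step 2: removing the layer.} Let $\varrho=\varrho(x/\ell)$ be smooth and nondecreasing, equal to $0$ for $x\le\ell$ and to $1$ for $x\ge2\ell$. Put $\mathsf w=x^{a/2}w$ and $\mathsf f=x^{a/2}f$, and use Lebesgue measure for these functions. In $x>0$,
\[
(D^2-R_h+h^2V)\mathsf w=\mathsf f,\qquad V=(\nu^2-\tfrac14)x^{-2}+O(x^{-1}).
\]
In particular $\mathsf w\in H^2$ on $x\ge\ell$. Extend $\tilde w=\varrho\mathsf w$ by zero to $\RR^n$. Then
\begin{equation}\label{eq:tildew}
\|\tilde w\|+\|D\tilde w\|\le CN,\qquad \|\Op(p)\tilde w\|\le Ch\ell^{-1}N\le Ch^{1/3}N .
\end{equation}

Let $M_j=\Op(m_j)$ and $L=\varrho M_1$, and define
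\[
M=M_0+\tfrac12(LD+DL).
\]
With primes denoting $x$-derivatives,
\begin{multline*}
\tfrac ih\big[D^2-R_h,\tfrac12(LD+DL)\big]\\
=2DL'D-\tfrac{h^2}2L'''+\tfrac12(LR_h'+R_h'L)+\tfrac12\varrho(L_1D+DL_1)+O(h\ell^{-1}),
\end{multline*}
where $L_1=\frac ih[M_1,R_h]$ has principal symbol $H_{-r}m_1$.

The only large term is the part of $2DL'D$ in which $\varrho$ is differentiated. It has a sign: since $\varrho'\ge0$ and $m_1\le0$, the sharp G\aa rding inequality gives
\[
2\la\varrho'M_1D\mathsf w,D\mathsf w\ra\le Ch\ell^{-1}N^2 .
\]
The term $h^2L'''$ is $O(h^2\ell^{-3})=O(h^{3\epsilon})$. The same bound holds for $h^{-1}[h^2x^{-2},LD+DL]$. The $O(x^{-1})$ part of $V$ contributes $O(h\ell^{-1})N^2$, with no need to commute.

The remaining terms are $\varrho$ times an operator with principal symbol $H_p(m_1\xi)$. Add to them the identity of Lemma \ref{lem:comm}(1) for $M_0$. By Proposition \ref{prop:layer}, we may drop the factor $\varrho$ and replace $\mathsf w$ by $\tilde w$, at a cost $O(h^{2\kappa})N^2$. We arrive at
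\begin{equation}\label{eq:main}
\tfrac2h\Im\la\mathsf f,M\mathsf w\ra\le\la\Op(H_pm)\tilde w,\tilde w\ra+\cR^2 .
\end{equation}
Similarly, $\|M\mathsf w-\Op(m)\tilde w\|\le\cR$.

\emph{Step 3: the control term.} We claim that
\begin{equation}\label{eq:control}
|\la\Op(e_c)\tilde w,\tilde w\ra|\le\cR^2 .
\end{equation}
On $\supp e_c$ we have $\omega\ge2\delta$ and $\phi\le\delta$, so $\varkappa\xi\le-\delta$. Each point of this compact set is of one of four types. We show that a piece of $e_c$ supported close to such a point contributes at most $\cR^2$.
\begin{itemize}
\item If $p\ne0$, use \eqref{eq:tildew}.
\item If $x<0$, use that $\tilde w$ vanishes there.
\item If $p=0$ and $x>0$, then $\sigma<0$, so the point is not in $\Sigma_s$. Thus $v$ is microlocally in $H^{s+1}$ there, and Lemma \ref{lem:reduce}(3) applies.
\item If $p=0$ and $x=0$, then $q_0\in\gl_d$ and $\xi\le-\delta$. The point lies over a hyperbolic point near $q_0$, which is not in $\Sigma_s$. So $\|\Op(\chi)\tilde w\|\le\|\Op(\chi)w\|\le\cR$ for a tangential cutoff $\chi$ equal to $1$ near it.
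\end{itemize}
A partition of unity now gives \eqref{eq:control}.

\emph{Step 4: conclusion.} Let $B=\Op(e)$. By \eqref{eq:symbols} and \eqref{eq:tildew}, $\|M\mathsf w\|\le C\|B\tilde w\|+\cR$. Combining \eqref{eq:symbols}--\eqref{eq:control} with Lemma \ref{lem:reduce}(3), we find
\[
\|B\tilde w\|^2\le2h^{-1}|\la\mathsf f,M\mathsf w\ra|+\cR^2\le\cR\|B\tilde w\|+\cR^2 .
\]
Hence $\|B\tilde w\|\le\cR$.

The symbol $e$ does not vanish at $(z_0,\pm\xi_0)$. So if $\chi$ is tangential and supported close to $z_0$, both $\chi$ and $\xi\chi$ have the form $c_2e+c_3p$ with $c_2,c_3\in S(1)$. This bounds $\Op(\chi)\tilde w$ and $D\Op(\chi)\tilde w$ by $\cR$. Adding back the layer by Proposition \ref{prop:layer} gives $\|\Op(\chi)w\|_1\le\cR$. Therefore $q_0\notin\Sigma_s$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{subsect:end}
Let $\gl'=\gl\setminus\gl_d$ for the first assertion of the theorem, and $\gl'=\gl$ for the second. In both cases $\gl'$ is closed. Write $\Sigma=\Sigma_s$, and work in the complement of $\WFb^{-1,s+1}(\bP u)$, where $\Sigma$ is closed. We first take $s$ finite.

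\emph{Step 1: off $\gl'$, the set $\Sigma$ is invariant under the broken flow.} In the interior this is H\"ormander's theorem. Let $q_0\in\Sigma\setminus\gl'$ be a boundary point. By Proposition \ref{prop:diffr}, it is a limit of points of $\Sigma\cap\{\sigma<0\}$.

The backward trajectories from these points stay in $x>0$ for a uniform time, because $\xi$ remains negative along them. So they lie in $\Sigma$, and so does their limit, which is the backward trajectory from $q_0$. The forward direction is symmetric. Together with the closedness of $\Sigma$, this proves invariance.

\emph{Step 2: a distance estimate.} The following argument goes back to Bony \cite{Bony}. Let $q_0\in\gl$ and $q_1\in\Sigma$ have coordinates $z_0$ and $z_1$. Put $\mathsf W_0=\mathsf W(z_0)$ and $\rho=|\tau|+|z_1-z_0|$. We claim that for small $\rho$,
\begin{equation}\label{eq:dist}
d(\tau):=\dist\big(z_1+\tau\mathsf W_0,\,z(\Sigma)\big)\le C|\tau|\rho^{1/2},
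\end{equation}
locally uniformly in $q_0$ and uniformly in $s$.

Let $q_*\in\Sigma$ realize the distance, with coordinates $z_*$. Then $|z_*-z_0|\le C\rho$. At the points of $\{p=0\}$ over $z_*$ we have $\xi^2=r=O(\rho)$, and so $H_pz=\mathsf W_0+O(\rho^{1/2})$.

The function $\phi_0=|z-z_1-\tau\mathsf W_0|^2$, restricted to $\Sigma$, is minimal at $q_*$. If $q_*\in\gl$, Proposition \ref{prop:gl} gives $H_p\phi_0=0$ there. Otherwise, by Step 1, $H_p\phi_0\ge0$ in the outgoing direction and $H_p\phi_0\le0$ in the incoming direction. In every case,
\[
|(z_*-z_1-\tau\mathsf W_0)\cdot\mathsf W_0|\le C\rho^{1/2}d(\tau).
\]
Using $z_*$ as a competitor at nearby values of $\tau$, we get $|d'(\tau)|\le C\rho^{1/2}$ wherever $d$ is positive and differentiable. Since $d$ is Lipschitz and $d(0)=0$, this proves \eqref{eq:dist}.

Locally, $\Sigma_\infty$ is the closure of the union of the sets $\Sigma_s$ with $s$ finite. Both the invariance in Step 1 and the estimate \eqref{eq:dist} pass to this closure. So from now on we allow $s=\infty$.

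\emph{Step 3: construction of the curve.} We use the polygon method of \cite{MS}. Given $q\in\Sigma$ and a small $\delta>0$, define a piecewise continuous curve $\gamma_\delta$ in $\Sigma$, starting at $q$, by two rules.
\begin{itemize}
\item At a point $q'\in\gl'$, wait for a time $\delta$. Then jump to a point of $\Sigma$ with $z=z(q')+\delta\mathsf W(q')+O(\delta^{3/2})$. Such a point exists by \eqref{eq:dist}.
\item Off $\gl'$, follow the broken flow for as long as it is defined there.
\end{itemize}
The coordinates $(z,\sigma)$ have bounded speed along the flow. So a flow segment that ends in finite time has a limit, and this limit must lie in $\gl'$. Each jump uses time $\delta$. Therefore $\gamma_\delta$ is defined on an interval $[0,T]$ independent of $\delta$, and
\[
|\gamma_\delta(t)-\gamma_\delta(t')|\le C(|t-t'|+\delta).
\]
As $\delta\to0$, a subsequence converges uniformly to a Lipschitz curve $\gamma$ in $\Sigma$.

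If $\gamma(t_0)\notin\gl'$, the approximating curves follow the broken flow near $t_0$, and hence so does $\gamma$. Suppose instead that $\gamma(t_0)\in\gl'$. On $|t-t_0|\le\tau$, for small $\delta$, the curve $\gamma_\delta$ stays within $C\tau$ of $\gamma(t_0)$. So its $z$-velocity on flow segments, and each of its jumps divided by $\delta$, equals $\mathsf W(\gamma(t_0))+O(\tau^{1/2})$. It follows that $z\circ\gamma$ has derivative $\mathsf W$ at $t_0$.

Thus $\gamma$ is a curve of the required type in Definition \ref{def:gbb}. The same construction works backwards in time. Concatenation, Zorn's lemma and the closedness of $\Sigma$ give a maximally extended curve through $q$. \qed

\section{Singularities carried by the boundary}\label{sec:sharp}

We now prove Theorem \ref{theo:sharp}. Take $X=[0,1)_x\times\RR_t\times\mathbb T^{n-2}_{(y_1,y')}$ and
\[
\hat g=-dx^2+(1+x)^{-1}dt^2-(1+x)\,dy_1^2-|dy'|^2 .
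\]
Then $J=1$, and we may take $F=x^{\nu_-}$. In Lemma \ref{lem:normal} we have $b=0$, $\Theta_1=\Theta$, and $R$ is the Fourier multiplier
\[
r=(1+x)\tau^2-(1+x)^{-1}\eta_1^2-|\eta'|^2 .
\]
Every glancing point is diffractive, since $\pa_xr=\tau^2+\eta_1^2>0$ there.

For $c>0$, consider the infimum of $\|w'\|^2-c|w(0)|^2$ over $w\in H^1(x^a\,dx)$ with $\|w\|=1$. It is finite by \eqref{eq:trace}. By scaling, it is a negative constant times $c^{1/\nu}$. Fix $c$ so that it equals $-\frac14$.

Let $\Theta\in\Psi^\mu$ be translation invariant and properly supported, with a real symbol. We require the symbol to equal $-c\eta_1^\mu$, up to a rapidly decaying error, in the cone $\{|\tau|\le2\eta_1,\ |\eta'|\le\eta_1\}$.

For $h=2^{-j}$ and $\zeta\in[\frac18,\frac12]$, put
\[
\ell=h^{\mu/(2\nu)},\qquad K=h\ell^{-3/2}=h^{1-3\mu/(4\nu)},\qquad \tau=(h^{-2}-\zeta\ell^{-2})^{1/2}.
\]
Because $4\nu/3<\mu\le2\nu$, the number $K$ is a negative power of $h$, and $K\ell\le h^{1/2}$.

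Consider modes $e^{i(\tau t+y_1/h)}w(x/\ell)$. After dilating $x$ by $\ell$, and up to a constant factor and the negligible error in $\Theta$, the form $\cE$ acts on them as
\[
Q_\zeta(w,w)=\|w'\|^2+\la(\zeta-U)w,w\ra-c|w(0)|^2,\qquad U=\ell^3x\Big(\tau^2+\frac{h^{-2}}{1+\ell x}\Big).
\]
On $[0,K]$ we have $0\le U\le2/K$. Impose a Dirichlet condition at $x=K$. The lowest eigenvalue of $Q_\zeta$ is continuous in $\zeta$, and it equals $\zeta-\frac14+o(1)$ uniformly as $h\to0$. So for large $j$ it vanishes at some $\zeta_j$, and $\zeta_j\to\frac14$. Let $\tau_j$ be the corresponding value of $\tau$, and let $w_j$ be the normalized ground state. By \eqref{eq:trace}, $w_j$ is bounded in $H^1$.

Test the eigenvalue equation with $e^{2\phi}w_j$, where $\phi=\frac14(x-1)_+$. This gives
\[
\|(e^\phi w_j)'\|^2+\la(\zeta_j-U-\phi'^2)e^\phi w_j,e^\phi w_j\ra=c|w_j(0)|^2\le C .
\]
Hence $e^\phi w_j$ is bounded in $H^1$. By the equation, $w_j$ and all its derivatives are $O(h^\infty)$ on $[K/4,K/2]$.

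Cut off $w_j$ in this interval, undo the dilation, and call the result $v_j(x)$. Normalize it so that $v_j(x)e^{i(\tau_jt+2^jy_1)}$ has $\cH^1$ norm $1$ over a unit time interval. The normalizing factor is polynomially bounded in $h^{-1}$. Put
\[
v=\sum_{j\ge j_0}j^{-1}v_j(x)\,e^{i(\tau_jt+2^jy_1)},\qquad u=x^{\nu_-}v .
\]
The summands are orthogonal in $y_1$. Hence $u\in\cH^1_\loc$ and $\pa_{y_1}u\notin\cH^1_\loc$, so $\WFb^{1,\infty}(u)\ne\emptyset$. The errors from the cutoff and from $\Theta$ are $O(2^{-j\infty})$ with all their derivatives, so $\bP u\in\cH^{-1,\infty}_\loc$. Since $v_j$ is supported in $x\le2^{-j/2}$, the function $u$ is smooth in the interior.

If $\mu<2\nu$, the second part of Theorem \ref{theo:main} shows that $\WFb^{1,\infty}(u)$ is a union of GBBs lying over the boundary. Such curves cannot meet $\hyp$, so this set is contained in $\gl=\gl_d$.

If $\mu=2\nu$, then $2^{-j}\tau_j\to\sqrt3/2$. For large $j_0$, the tangential frequencies of $u$ therefore lie in a closed cone on which $r|_{x=0}<0$. So $\WFb^{1,\infty}(u)$ is disjoint from $\cN$. \qed

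\end{document}
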